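\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\rhat}{\hat{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sarrow}{\stackrel{s}{\longrightarrow}}
\DeclareMathOperator{\dist}{dist}

\title{Size-Ramsey numbers of powers of hypergraph trees\\ and long subdivisions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\setlength{\parskip}{\medskipamount}
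\setlength{\parindent}{0pt}
\noindent
Letzter, Pokrovskiy and Yepremyan proved a linear bound on the multicolour size-Ramsey numbers of a large family of hypergraphs. It covers powers of tight paths, of bounded degree hypergraph trees, and of long subdivisions of bounded degree graphs.

We give a short proof of their theorem, in a slightly stronger form, assuming only Ramsey's theorem. The host hypergraph has a clique on each walk of a fixed length in an expander, and an averaging argument reduces the problem to one about dense subgraphs of that expander.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $\G$ and $\HH$ be $r$-uniform hypergraphs ($r$-graphs, for short). The notation $\G \sarrow \HH$ means that, however the edges of $\G$ are coloured with $s$ colours, one colour class contains a copy of $\HH$. The least possible number of edges of such a $\G$ is the \emph{$s$-colour size-Ramsey number} $\rhat_s(\HH)$.

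For graphs this parameter goes back to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, and much work has gone into deciding when it is linear in the number of vertices. Beck \cite{Beck} proved linearity for paths, and Friedman and Pippenger \cite{FP} for bounded degree trees. The same is now known for powers of paths \cite{CJKMMRR,HJKMR}, for powers of bounded degree trees \cite{KLWY,BKMMMMP}, and for logarithmically long subdivisions of bounded degree graphs \cite{DKN}.

Dudek, La Fleur, Mubayi and R\"odl \cite{DLMR} asked whether Beck's theorem extends to the \emph{tight path} $P_n^{(r)}$, whose edges are the intervals of $r$ integers in $[n]$. The case of $r = 3$ and two colours was settled by Han, Kohayakawa, Letzter, Mota and Parczyk \cite{HKLMP}. Letzter, Pokrovskiy and Yepremyan \cite{LPY} then answered the question in full, as a special case of a far more general theorem.

To state it we need some notation. Let $H$ be a graph. Its \emph{$t$-power} $H^t$ joins distinct vertices whose distance in $H$ is at most $t$. The $r$-graph $K_r(H)$ has vertex set $V(H)$ and the $r$-cliques of $H$ as its edges. The \emph{blow-up} $H[K_T]$ has a $T$-clique in place of each vertex of $H$ and a complete bipartite graph in place of each edge. \emph{Adding a leaf} to a graph means adding a new vertex with one neighbour, and \emph{adding an ear} means adding a path whose ends are old vertices and whose interior vertices are new. Let $\A_{n,d,\ell}$ consist of the $n$-vertex graphs of maximum degree at most $d$ that can be built from a single vertex by adding leaves and ears of length at least $\ell$.

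\begin{thm}[Letzter, Pokrovskiy and Yepremyan \cite{LPY}] \label{thm:LPY}
For fixed integers $r,s,t,d \ge 1$ and all large $n$, some $r$-graph $\G$ with $O(n)$ edges satisfies $\G \sarrow K_r(H^t)$ for all $H \in \A_{n,d,10t\log n}$.
\end{thm}

Since $P_n^{(r)} = K_r(P_n^{r-1})$, this gives $\rhat_s(P_n^{(r)}) = O(n)$. The consequences for powers of hypergraph trees and of long subdivisions are derived in \cite{LPY}.

The original proof attaches an ordered tree to every vertex of an expander and makes these trees taller in a sequence of rounds. Each round uses a Ramsey theorem for ordered forests and another for powers of expanders. The same authors later wrote a separate account for tight paths \cite{LPY2}, which follows the same strategy. We know of no other proof, even for tight paths of arbitrary uniformity.

\subsection{The main result}

We give a short proof of Theorem~\ref{thm:LPY}. It is convenient to work with a larger family $\A^*_{n,d,\ell} \supseteq \A_{n,d,\ell}$, defined for $\ell \ge 3$ in the same way with two changes: the graphs have \emph{at most} $n$ vertices, and the two ends of an ear may coincide, so that the ear is a cycle.

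\begin{thm} \label{thm:main}
Fix integers $r,s,t,d \ge 1$ and a real $\eps > 0$. For all large $n$ there is an $r$-graph $\G$ with $O(n)$ edges such that, in every $s$-colouring of $\G$, a single colour class contains $K_r(H^t)$ for all $H \in \A^*_{n,d,\eps \log n}$.
\end{thm}

Theorem~\ref{thm:LPY} follows by taking $\eps = 10t$. As $\eps$ is arbitrary, the base of the logarithm does not matter.

The new ingredient is Lemma~\ref{lem:walks}, which is proved by applying Ramsey's theorem and averaging twice. It replaces the ordered trees and their Ramsey theory, the Ramsey lemma for powers of expanders, the cleaning of blow-ups and the iteration in \cite{LPY}. The other lemmas concern uncoloured graphs. They are streamlined versions of known arguments, which we credit where they appear and prove in full.

\subsection*{Structure of the paper}

After an overview in Section~\ref{sec:overview}, we prove three mutually independent lemmas. Section~\ref{sec:walks} passes from coloured hypergraphs to dense subgraphs of a bipartite graph. Section~\ref{sec:expanders} embeds the bipartite members of our family into such subgraphs, and Section~\ref{sec:reduction} passes from powers to blow-ups. We combine the three in Section~\ref{sec:main-proof} and comment on the constants in Section~\ref{sec:conc}.

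\section{Proof overview} \label{sec:overview}

Suppose first that we want a monochromatic $K_r(Q[K_T])$, where $Q$ is a long path. It is enough to find disjoint $T$-sets $B(u)$, for $u \in V(Q)$, such that the sets $B(u) \cup B(v)$ with $uv \in E(Q)$ are cliques of one common colour.

Take $R$ layers of $N$ vertices, and join consecutive layers by copies of a bipartite expander $G$ that is a union of $D$ perfect matchings. Put a complete $r$-graph on each path that goes through the layers in order. If $R$ is large, then in any $s$-colouring each such path contains a monochromatic clique on $2T$ vertices. For a proportion $\delta$ of the paths, this clique has the same colour and uses the same layers. The point is that $\delta$ depends only on $r$, $s$ and $T$, so we may choose $D$ afterwards.

Now cut the layers just after the $T$-th layer used by these cliques. Between all other pairs of consecutive layers keep only one of the $D$ matchings. Each side of the cut falls apart into $N$ disjoint paths, which supply the disjoint sets $B(u)$, while across the cut we still have all of $G$. For some choice of the matchings, $B(u) \cup B(v)$ is a clique of the chosen colour for a proportion $\delta$ of the edges $uv$ of $G$. If $G$ is a good enough expander, these edges contain $Q$.

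The same argument works for every bipartite $Q$ of bounded degree that is built from leaves and long ears. To finish, we show that each power $H^t$ in Theorem~\ref{thm:main} lies in $Q[K_T]$ for such a $Q$, with $T$ depending only on $d$ and $t$.

Several earlier ideas lie behind this plan. Powers of expanders have served as hosts since \cite{CJKMMRR}, and our host is a layered relative of those in \cite{LPY,LPY2}. Applying Ramsey's theorem to many small sets to get a positive density of monochromatic cliques is familiar for complete hosts \cite{KR,CFS,DS}. Brada\v{c}, Dragani\'c and Sudakov \cite{BDS} placed small Ramsey graphs on the edges of a sparse hypergraph to bound size-Ramsey numbers of cycles. Finally, the fact that cutting the walks of an expander gives an expander between the two pieces is known in coding theory as \emph{splittability} \cite{AJQST}. It is an analogue of the expansion of swap walks in high-dimensional expanders \cite{AJT,DD}, and these two facts suggested the cut above.

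\section{Colouring walks} \label{sec:walks}

We begin by defining the host hypergraph.

\begin{defn}
Let $\pi = (\pi_1, \ldots, \pi_D)$ be a sequence of permutations of $[N]$. The bipartite multigraph $G_\pi$ has a left and a right copy of $[N]$ as its parts. It has one edge for each pair $(x,w) \in [N] \times [D]$, joining $x$ on the left to $\pi_w(x)$ on the right.

An \emph{$R$-walk} is a tuple $(x_1, \ldots, x_R; w_1, \ldots, w_{R-1}) \in [N]^R \times [D]^{R-1}$ with $x_{i+1} = \pi_{w_i}(x_i)$ for all $i < R$. The $r$-graph $\W_{r,R}(\pi)$ has vertex set $[R] \times [N]$, and its edges are the $r$-subsets of the sets $\{(i,x_i) : i \in [R]\}$, taken over all $R$-walks.
\end{defn}

Edges of $G_\pi$ are counted with multiplicity, but multiplicities are ignored when forming blow-ups. There are $D^{R-1}N$ walks, so
\begin{equation} \label{eqn:size}
e\big(\W_{r,R}(\pi)\big) \le \binom{R}{r} D^{R-1} N.
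\end{equation}

\begin{lem} \label{lem:walks}
For all integers $r,s,T \ge 1$ there are an integer $R$ and a real $\delta > 0$ such that the following holds for all $D$ and $N$ and every sequence $\pi$ of $D$ permutations of $[N]$. Every $s$-colouring of $\W_{r,R}(\pi)$ contains a monochromatic copy of $K_r(G'[K_T])$, for some subgraph $G' \subseteq G_\pi$ with at least $\delta DN$ edges.
\end{lem}

\begin{proof}
By Ramsey's theorem \cite{Ramsey} there is an $R \ge 2T$ such that, whenever the $r$-subsets of an $R$-set are $s$-coloured, some $2T$-set has all its $r$-subsets in one colour. Put $\delta = 1/\big(s\binom{R}{2T}\big)$.

Fix an $s$-colouring of $\W_{r,R}(\pi)$. For each $R$-walk there are a colour $c$ and a set $I \subseteq [R]$ of size $2T$ such that all $r$-subsets of $\{(i,x_i) : i \in I\}$ have colour $c$. Fix a pair $(c,I)$ that works for at least a proportion $\delta$ of the walks, and call these walks \emph{popular}. Let $a$ be the $T$-th smallest element of $I$, so $a < R$.

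Sort the walks into classes according to $(w_i)_{i \ne a}$. Each class has $DN$ walks, so we can fix a class with at least $\delta DN$ popular ones. Within this class, every step other than the $a$-th applies a fixed permutation. Hence there are permutations $\rho_1, \ldots, \rho_R$ of $[N]$ such that all walks in the class satisfy
\[
x_i = \rho_i(x_a) \quad \text{for } i \le a, \qquad\qquad x_i = \rho_i(x_{a+1}) \quad \text{for } i > a.
\]
Sending a walk to the edge $(x_a,w_a)$, whose ends are $x_a$ and $x_{a+1}$, is therefore a bijection from the class to $E(G_\pi)$. Let $G'$ consist of the edges that correspond to popular walks, together with their ends. Then $e(G') \ge \delta DN$.

For a left vertex $u$ and a right vertex $v$ of $G_\pi$, define
\[
B(u) = \{(i,\rho_i(u)) : i \in I,\ i \le a\}, \qquad B(v) = \{(i,\rho_i(v)) : i \in I,\ i > a\}.
\]
These $2N$ sets have size $T$, and they are pairwise disjoint because each $\rho_i$ is injective. If $uv \in E(G')$, then $B(u) \cup B(v) = \{(i,x_i) : i \in I\}$ for a popular walk, so all $r$-subsets of $B(u) \cup B(v)$ have colour $c$.

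Form $G'[K_T]$ on the sets $B(u)$, $u \in V(G')$. Since $G'$ has no triangles and no isolated vertices, every clique of this blow-up lies in $B(u) \cup B(v)$ for some $uv \in E(G')$. So all edges of $K_r(G'[K_T])$ have colour $c$.
\end{proof}

\section{Embedding into dense subgraphs of expanders} \label{sec:expanders}

The aim of this section is to choose the permutations.

\begin{lem} \label{lem:expander}
For every integer $\Delta \ge 2$ and every $\delta > 0$ there are integers $C, D \ge 1$ such that the following holds for all $n \ge 1$, with $N = Cn$. There is a sequence $\pi$ of $D$ permutations of $[N]$ such that every subgraph of $G_\pi$ with at least $\delta DN$ edges contains every bipartite graph in $\A^*_{n,\Delta,2\log_\Delta N + 5}$.
\end{lem}

A Ramsey version of this lemma for subdivisions was proved by Dragani\'c, Krivelevich and Nenadov \cite{DKN}. We first embed into graphs with the following property, and then find such a graph inside any dense subgraph of $G_\pi$.

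\begin{defn}
A bipartite graph is \emph{$(m,p)$-joined} if each part has $pm$ vertices and any two $m$-sets in opposite parts have an edge between them.
\end{defn}

\subsection{Embedding into joined graphs}

The next lemma is a variant of the embedding theorem proved in \cite[Appendix~B]{LPY}. Like that theorem, it combines the method of Friedman and Pippenger \cite{FP} with Johannsen's idea of undoing embedding steps; see \cite{DKN,Glebov,Montgomery}.

\begin{lem} \label{lem:joined}
Let $\Delta \ge 2$ and $m \ge 1$ be integers. Every $(m,10\Delta)$-joined graph $J$ contains every bipartite graph in $\A^*_{m,\Delta,2\log_\Delta m + 5}$.
\end{lem}

\begin{proof}
Write $\Gamma(X)$ for the set of vertices of $J$ with a neighbour in $X$. A set of at least $2m$ vertices has at least $m$ in one part, so
\begin{equation} \label{eqn:large}
|\Gamma(X)| > (10\Delta - 1)m \qquad \text{whenever } |X| \ge 2m.
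\end{equation}
Let $W$ be a largest set, possibly empty, with $|W| \le 4m$ and $|W \cup \Gamma(W)| \le (\Delta+1)|W|$. By \eqref{eqn:large} we have $|W| < 2m$. Put $U = V(J) \setminus W$. Then
\begin{equation} \label{eqn:small}
|\Gamma(X) \cap U| \ge \Delta|X| + 1 \qquad \text{whenever } X \subseteq U \text{ and } 1 \le |X| \le 2m,
\end{equation}
since otherwise $W \cup X$ would contradict the choice of $W$.

Let $F$ be a rooted tree in $J[U]$. For $x \in U$, let $\Gamma_F(x)$ consist of the neighbours of $x$ in $U \setminus V(F)$ and the children of $x$ in $F$, if there are any. For $X \subseteq U$ put
\[
\Gamma_F(X) = \bigcup_{x \in X} \Gamma_F(x), \qquad \sigma_F(X) = |\Gamma_F(X)| - \Delta|X|.
\]
Call $F$ \emph{good} if $\sigma_F(X) \ge 0$ for all $X \subseteq U$ with $|X| \le 4m$. If $|F| \le (4\Delta+1)m$ and $2m \le |X| \le 4m$, then \eqref{eqn:large} gives
\begin{equation} \label{eqn:slack}
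\sigma_F(X) \ge |\Gamma(X)| - |W| - |F| - 4\Delta m > (2\Delta - 4)m \ge 0.
\end{equation}
By \eqref{eqn:small} and \eqref{eqn:slack}, any single vertex of $U$ is a good tree. Also, a subtree of a good tree that contains the root is good, because passing to it can only enlarge the sets $\Gamma_F(x)$.

\begin{claim} \label{claim:extend}
Let $F$ be a good tree with $|F| \le (4\Delta+1)m$, and let $x \in V(F)$ have fewer than $\Delta$ children. Then $x$ can be given a new child so that the tree remains good.
\end{claim}

\begin{proof}
Call $X \subseteq U \setminus \{x\}$ \emph{critical} if $|X| \le 4m$ and $\sigma_F(X) = 0$. The empty set is critical, and by \eqref{eqn:slack} every critical set has size less than $2m$. If $X$ and $Y$ are critical, then $\Gamma_F(X \cap Y) \subseteq \Gamma_F(X) \cap \Gamma_F(Y)$ gives
\[
\sigma_F(X \cup Y) + \sigma_F(X \cap Y) \le \sigma_F(X) + \sigma_F(Y) = 0.
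\]
Both terms on the left are non-negative, so $X \cup Y$ is critical. Thus the union $Z$ of all critical sets is critical.

As $\sigma_F(Z \cup \{x\}) \ge 0 = \sigma_F(Z)$, the set $\Gamma_F(x) \setminus \Gamma_F(Z)$ has at least $\Delta$ elements. One of them, say $y$, is not a child of $x$, and so is a neighbour of $x$ in $U \setminus V(F)$. Make $y$ a child of $x$. This leaves $\Gamma_F(x)$ unchanged and removes only $y$ from the other sets $\Gamma_F(z)$. So $\sigma_F(X)$ drops by at most $1$, and it drops only if $x \notin X$ and $y \in \Gamma_F(X)$. No such $X$ is critical, since $y \notin \Gamma_F(Z)$. Hence the new tree is good.
\end{proof}

Now let $Q \in \A^*_{m,\Delta,2\log_\Delta m + 5}$ be bipartite, and let $Q_0 \subseteq Q_1 \subseteq \ldots \subseteq Q$ be the stages of its construction. We show by induction that $J[U]$ contains a copy of $Q_i$ that has a good spanning tree $F$. This holds for the single vertex $Q_0$, and a new leaf can be added by Claim~\ref{claim:extend}.

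Suppose that the next step adds an ear of length $L$ with ends $u$ and $v$, where we identify $Q_i$ with its copy. Let $h = \lceil \log_\Delta m \rceil$, so that $L \ge 2h+3$. Extend $F$ by a path of length $1$ from $u$ and a path of length $L - 2h - 2$ from $v$, and then grow a complete $\Delta$-ary tree of height $h$ from the far end of each path. No vertex gets more than $\Delta$ children, as $u$ and $v$ have degree at most $\Delta$ in $Q_{i+1}$. The total number of vertices is at most $|Q_{i+1}| + 4\Delta^h \le (4\Delta+1)m$. So Claim~\ref{claim:extend} allows us to carry out this extension one vertex at a time, keeping the tree good.

Let $X$ and $Y$ be the sets of leaves of the two $\Delta$-ary trees; each has $\Delta^h \ge m$ vertices. The tree paths from $u$ to $X$ have length $h+1$, and those from $v$ to $Y$ have length $L-h-2$. These lengths add up to $L-1$. Since $Q_{i+1}$ is bipartite, a $u$--$v$ path in the connected graph $Q_i$ has length congruent to $L$ modulo $2$. Hence $X$ and $Y$ lie in opposite parts of $J$, and there is an edge $xy$ with $x \in X$ and $y \in Y$.

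Delete all the new vertices except those on the tree paths from $u$ to $x$ and from $v$ to $y$. These two paths and the edge $xy$ form an ear of length $L$. The remaining tree is good, and it spans the resulting copy of $Q_{i+1}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:expander}}

We find a joined subgraph by a standard density increment argument; compare \cite{PRR}.

\begin{proof}
Let $p = 10\Delta$, and let $j$ be the least positive integer with $\delta p^{2j} \ge 4(p^2-1)^j$. Put $C = p^j$ and $D = C^2$, and choose $\pi_1, \ldots, \pi_D$ independently and uniformly at random.

Fix an $n$-set $A$ on the left and an $n$-set $B$ on the right of $G_\pi$. There are $Dn = CN$ pairs $(x,w) \in A \times [D]$. Any $k$ given pairs all satisfy $\pi_w(x) \in B$ with probability at most $(n/N)^k = C^{-k}$. So the probability that there are at least $4N$ edges between $A$ and $B$ is at most
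\[
\binom{CN}{4N} C^{-4N} \le (\mathrm{e}/4)^{4N} < 4^{-N}.
\]
There are at most $4^N$ choices of $(A,B)$. We can therefore fix $\pi$ so that any two $n$-sets in opposite parts have fewer than $4N$ edges between them.

Let $G' \subseteq G_\pi$ have at least $\delta DN$ edges. The graphs we seek are connected, so we may add isolated vertices and assume that $G'$ is spanning. If $G'$ has an $(m,p)$-joined subgraph with $n \le m \le N$, then Lemma~\ref{lem:joined} finishes the proof. Suppose that it has none.

For $i = 0, \ldots, j$ we find sets $A_i$ and $B_i$ of size $N/p^i$, in opposite parts, with at least $\delta DN/(p^2-1)^i$ edges of $G'$ between them. For $i = 0$ take the two parts. Given $A_i$ and $B_i$ with $i < j$, put $m = N/p^{i+1} \ge n$. As $G'[A_i,B_i]$ is not $(m,p)$-joined, some $m$-subset of $A_i$ and some $m$-subset of $B_i$ have no edge of $G'$ between them. Extend these to partitions of $A_i$ and of $B_i$ into $p$ sets of size $m$. The edges of $G'[A_i,B_i]$ are shared among the other $p^2-1$ pairs of sets, and we let $(A_{i+1},B_{i+1})$ be a pair with the most edges.

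The sets $A_j$ and $B_j$ have size $n$, and there are at least $\delta p^{2j}N/(p^2-1)^j \ge 4N$ edges between them. This contradicts the choice of $\pi$.
\end{proof}

\section{Embedding powers into blow-ups} \label{sec:reduction}

The last lemma adapts a construction from \cite[Appendix~C]{LPY}, where $H$ is first contracted repeatedly and then mapped to a graph whose edges have been replaced by paths of length $2$. Using paths of length $t+1$ instead makes the contractions unnecessary.

\begin{lem} \label{lem:reduction}
For all integers $d,t \ge 1$ there is an integer $T \ge 2$ such that the following holds for all $n \ge 1$ and $\ell \ge 3$. If $H \in \A^*_{n,d,(t+1)(\ell+4)}$, then $Q[K_T]$ contains a copy of $H^t$ for some bipartite $Q \in \A^*_{n,T,\ell}$.
\end{lem}

\begin{proof}
Put $q = t+1$. For an oriented graph $Q$, let $Q^\circ$ be obtained by replacing each edge with a directed path of length $q$. We call these paths \emph{threads}, and we call the vertices of $Q$ the \emph{branch vertices} of $Q^\circ$. Adjacency and distance ignore the orientation.

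Following the construction of $H$, we build an oriented bipartite graph $Q$ and a map $f : V(H) \to V(Q^\circ)$ that sends adjacent vertices to equal or adjacent vertices. At the start both graphs are single vertices. When a leaf $y$ is attached to a vertex $x$ of $H$, we use one of two rules.
\begin{enumerate}[label=\rm(L\arabic*)]
\item \label{itm:forward}
If $f(x)$ is not a branch vertex, let $f(y)$ be the next vertex on its thread.
\item \label{itm:new}
If $f(x)$ is a branch vertex $u$, attach a leaf to $u$ in $Q$ by an edge directed away from $u$. Let $f(y)$ be the neighbour of $u$ on the new thread.
\end{enumerate}

Now suppose that an ear is added to $H$. Repeated use of \ref{itm:forward} reaches a branch vertex within $t$ steps. So, after adding at most $t$ vertices at each end of the ear as leaves, we are left with an ear of length $L \ge q(\ell+2)$ whose ends are mapped to branch vertices $u$ and $v$, possibly equal.

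Add to $Q$ an ear with ends $u$ and $v$ and length $k \in \{\lfloor L/q \rfloor - 1, \lfloor L/q \rfloor\}$, choosing the parity of $k$ so that $Q$ stays bipartite. Note that $k \ge \ell \ge 3$. Direct the first and last edges of this ear away from $u$ and $v$ respectively, and the others arbitrarily. Since $kq \le L < (k+2)q \le 2kq$, we have
\[
kq - 1 \le L - 1 \le 2(kq-1).
\]
We can therefore let $f$ map the $L-1$ interior vertices of the ear of $H$, in order, onto the $kq-1$ new vertices of $Q^\circ$, using each once or twice. This completes the construction. No step adds more vertices to $Q$ than to $H$, so $|Q| \le n$.

Next we bound the number of preimages of a vertex $z$ of $Q^\circ$. It receives at most two in the step that creates it. Every later preimage comes from \ref{itm:forward}, and so is adjacent in $H$ to a preimage of a non-branch in-neighbour of $z$. By induction on $i \in [t]$, the $i$-th interior vertex of a thread thus has at most $2(d+1)^{i-1}$ preimages. A branch vertex has at most two in-neighbours, because all edges attached to it after its creation point away from it. So it has at most $2 + 4d(d+1)^{t-1}$ preimages. In all cases
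\[
|f^{-1}(z)| \le M := 4(d+1)^t.
\]

A vertex $u$ of $Q$ has degree at most $2$ when it is created. Each later edge at $u$ arises from its own edge of $H$ at a vertex of $f^{-1}(u)$. So $Q$ has maximum degree at most $dM+2$. Setting $T = qM(dM+2)$, we get $Q \in \A^*_{n,T,\ell}$.

Finally, let $\varphi(x)$ be a branch vertex nearest to $f(x)$; its distance from $f(x)$ is at most $q/2$. At most $q(dM+2)$ vertices of $Q^\circ$ lie within distance $q/2$ of a given branch vertex $u$, so $|\varphi^{-1}(u)| \le T$. If $\dist_H(x,y) \le t$, then
\[
\dist_{Q^\circ}(\varphi(x),\varphi(y)) \le q/2 + t + q/2 < 2q,
\]
so $\varphi(x)$ and $\varphi(y)$ are equal or adjacent in $Q$. Mapping each set $\varphi^{-1}(u)$ injectively to the clique that replaces $u$ embeds $H^t$ in $Q[K_T]$.
\end{proof}

\section{Proof of the main result} \label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
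Choose constants, all independent of $n$, in the following order.
\begin{itemize}
\item Let $T$ be given by Lemma~\ref{lem:reduction} for $d$ and $t$.
\item Let $R$ and $\delta$ be given by Lemma~\ref{lem:walks} for $r$, $s$ and $T$.
\item Let $\Delta \ge T$ be an integer with $\eps \log \Delta > 2(t+1)$.
\item Let $C$ and $D$ be given by Lemma~\ref{lem:expander} for $\Delta$ and $\delta$.
\end{itemize}
Put $N = Cn$ and $\ell = 2\log_\Delta N + 5$. By the choice of $\Delta$, we have $(t+1)(\ell+4) \le \eps\log n$ for all large $n$. Take $\pi$ from Lemma~\ref{lem:expander} and let $\G = \W_{r,R}(\pi)$. By \eqref{eqn:size}, $\G$ has $O(n)$ edges.

Consider any $s$-colouring of $\G$. Lemma~\ref{lem:walks} gives a monochromatic copy of $K_r(G'[K_T])$, where $G' \subseteq G_\pi$ has at least $\delta DN$ edges. Let $H \in \A^*_{n,d,\eps\log n}$. By Lemma~\ref{lem:reduction}, $H^t$ is contained in $Q[K_T]$ for some bipartite $Q \in \A^*_{n,T,\ell} \subseteq \A^*_{n,\Delta,\ell}$. By Lemma~\ref{lem:expander}, $G'$ contains $Q$. Hence
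\[
K_r(H^t) \subseteq K_r(Q[K_T]) \subseteq K_r(G'[K_T]).
\]
The monochromatic copy of $K_r(G'[K_T])$ was chosen before $H$, so one colour serves for every $H$.
\end{proof}

\begin{rem}
Section~\ref{sec:reduction} is not needed for tight paths and their powers. Splitting $[n]$ into intervals of $t$ integers shows directly that $P_n^t \subseteq P_n[K_t]$.
\end{rem}

\section{Conclusion} \label{sec:conc}

The constant in Theorem~\ref{thm:main} is easy to track. Fix $r$, $t$, $d$ and $\eps$, and hence $T$ and $\Delta$, and let $s$ grow. Then $C$ and $D$ are bounded by a polynomial in $1/\delta = s\binom{R}{2T}$. By \eqref{eqn:size}, the host has at most $(sR)^{O(R)}n$ edges, where $R$ is the $s$-colour Ramsey number of the complete $r$-graph on $2T$ vertices.

For tight paths this is very far from the lower bound $\rhat_s(P_n^{(r)}) = \Omega_r(s^r n)$ of Bal, DeBiasio and Lo \cite{BDL}. Our argument finds monochromatic cliques, which a tight path does not need, so the following question remains.

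\begin{qn}
Let $r \ge 3$. Is there a constant $c$ such that $\rhat_s(P_n^{(r)}) \le s^c n$ for every $s \ge 2$ and all large $n$?
\end{qn}

\begin{thebibliography}{99}
\small

\bibitem{AJQST}
V.~L. Alev, F.~G. Jeronimo, D. Quintana, S. Srivastava and M. Tulsiani, \emph{List decoding of direct sum codes}, Proceedings of SODA 2020; arXiv:2011.05467.

\bibitem{AJT}
V.~L. Alev, F.~G. Jeronimo and M. Tulsiani, \emph{Approximating constraint satisfaction problems on high-dimensional expanders}, Proceedings of FOCS 2019.

\bibitem{BDL}
D. Bal, L. DeBiasio and A. Lo, \emph{A lower bound on the multicolor size-Ramsey numbers of paths in hypergraphs}, arXiv:2308.13255.

\bibitem{Beck}
J. Beck, \emph{On size Ramsey number of paths, trees, and circuits.~I}, J. Graph Theory \textbf{7} (1983), 115--129.

\bibitem{BKMMMMP}
S. Berger, Y. Kohayakawa, G.~S. Maesaka, T. Martins, W. Mendon\c{c}a, G.~O. Mota and O. Parczyk, \emph{The size-Ramsey number of powers of bounded degree trees}, arXiv:1907.03466.

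\bibitem{BDS}
D. Brada\v{c}, N. Dragani\'c and B. Sudakov, \emph{Effective bounds for induced size-Ramsey numbers of cycles}, Combinatorica \textbf{44} (2024), 1011--1039.

\bibitem{CJKMMRR}
D. Clemens, M. Jenssen, Y. Kohayakawa, N. Morrison, G.~O. Mota, D. Reding and B. Roberts, \emph{The size-Ramsey number of powers of paths}, J. Graph Theory \textbf{91} (2019), 290--299.

\bibitem{CFS}
D. Conlon, J. Fox and B. Sudakov, \emph{Ramsey numbers of sparse hypergraphs}, Random Structures Algorithms \textbf{35} (2009), 1--14.

\bibitem{DD}
Y. Dikstein and I. Dinur, \emph{Agreement testing theorems on layered set systems}, Proceedings of FOCS 2019.

\bibitem{DKN}
N. Dragani\'c, M. Krivelevich and R. Nenadov, \emph{Rolling backwards can move you forward: on embedding problems in sparse expanders}, arXiv:2007.08332.

\bibitem{DS}
N. Dragani\'c and B. Sudakov, \emph{Ramsey numbers of sparse graphs: the power of many cliques}, arXiv:2612.02430.

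\bibitem{DLMR}
A. Dudek, S. La Fleur, D. Mubayi and V. R\"odl, \emph{On the size-Ramsey number of hypergraphs}, J. Graph Theory \textbf{86} (2017), 104--121.

\bibitem{EFRS}
P. Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau and R.~H. Schelp, \emph{The size Ramsey number}, Period. Math. Hungar. \textbf{9} (1978), 145--161.

\bibitem{FP}
J. Friedman and N. Pippenger, \emph{Expanding graphs contain all small trees}, Combinatorica \textbf{7} (1987), 71--76.

\bibitem{Glebov}
R. Glebov, \emph{On Hamilton cycles and other spanning structures}, Ph.D. thesis, Freie Universit\"at Berlin, 2013.

\bibitem{HJKMR}
J. Han, M. Jenssen, Y. Kohayakawa, G.~O. Mota and B. Roberts, \emph{The multicolour size-Ramsey number of powers of paths}, J. Combin. Theory Ser.~B \textbf{145} (2020), 359--375.

\bibitem{HKLMP}
J. Han, Y. Kohayakawa, S. Letzter, G.~O. Mota and O. Parczyk, \emph{The size-Ramsey number of 3-uniform tight paths}, arXiv:1907.08086.

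\bibitem{KLWY}
N. Kam\v{c}ev, A. Liebenau, D.~R. Wood and L. Yepremyan, \emph{The size Ramsey number of graphs with bounded treewidth}, arXiv:1906.09185.

\bibitem{KR}
A.~V. Kostochka and V. R\"odl, \emph{On Ramsey numbers of uniform hypergraphs with given maximum degree}, J. Combin. Theory Ser.~A \textbf{113} (2006), 1555--1564.

\bibitem{LPY}
S. Letzter, A. Pokrovskiy and L. Yepremyan, \emph{Size-Ramsey numbers of powers of hypergraph trees and long subdivisions}, arXiv:2103.01942.

\bibitem{LPY2}
S. Letzter, A. Pokrovskiy and L. Yepremyan, \emph{Size-Ramsey numbers of tight paths}, arXiv:2507.01498.

\bibitem{Montgomery}
R. Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019), 106793.

\bibitem{PRR}
Y. Peng, V. R\"odl and A. Ruci\'nski, \emph{Holes in graphs}, Electron. J. Combin. \textbf{9} (2002), R1.

\bibitem{Ramsey}
F.~P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

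\end{thebibliography}

\end{document}
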